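# Congruences of twisted partition monoids without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** East and Ruškuc proved that every congruence on the twisted partition monoid $\mathcal P_n^\Phi$ is generated by at most $\lceil 5n/2\rceil$ pairs. Their proof rests on their classification of all congruences. We give a short proof from the definitions. It yields the bound $\lfloor 5n/2\rfloor$, which is sharp for $n\ge4$. The same three lemmas give short proofs of their modularity and enumeration theorems for the finite quotients $\mathcal P_{n,d}^\Phi$.

## 1. Introduction

The twisted partition monoid $\mathcal P_n^\Phi$ consists of the symbols $t^i\alpha$, where $i\in\mathbb N=\{0,1,\dots\}$ and $\alpha$ is a set partition of $\{1,\dots,n,1',\dots,n'\}$. One multiplies by stacking diagrams, and each floating component contributes a central factor $t$. Collapsing all elements with $i>d$ to a zero gives the finite monoid $\mathcal P_{n,d}^\Phi$.

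**Previous results.** East and Ruškuc classified the congruences of these monoids in the 65-page paper [1]. In [2] they deduced the following.

- Every congruence on $\mathcal P_n^\Phi$ is generated by at most $\lceil5n/2\rceil$ pairs. The proof uses the ten row types of the classification, its exceptional congruences, a description of the inclusion order, and a sixteen-case list of principal congruences.
- The lattice $\operatorname{Cong}(\mathcal P_{n,d}^\Phi)$ is modular. The proof excludes pentagons by a case analysis of the classifying matrices.
- There is an exact formula for $|\operatorname{Cong}(\mathcal P_{n,d}^\Phi)|$. It is obtained from a recurrence for those matrices, with computer algebra.

I know of no other proofs of these results.

**What is new.** We prove all three without using any result of [1] or [2], or the classification for the untwisted monoid [4]. The main theorem is the following.

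**Theorem A.** *For $n\ge1$, every congruence on $\mathcal P_n^\Phi$ is generated by at most $\lfloor5n/2\rfloor$ pairs. This is best possible for every $n\ge4$. For $n\ge2$, every Rees congruence is generated by at most $\lceil (n+1)/2\rceil$ pairs.*

Sections 2–5 contain the whole proof of the upper bounds. The idea is to treat one rank at a time. Apart from relations coming from normal subgroups of symmetric groups, each rank needs just one new relation. We do not need to know which combinations of relations occur, so no classification is required.

**Theorem B.** *Let $n\ge1$. The lattice $\operatorname{Cong}(\mathcal P_{n,d}^\Phi)$ embeds in the subspace lattice of a vector space, and so is modular. It is distributive if and only if $d=0$. The lattice $\operatorname{Cong}(\mathcal P_n^\Phi)$ is not modular.*

**Theorem C.** *The number $|\operatorname{Cong}(\mathcal P_{n,d}^\Phi)|$ is the coefficient of $y^{d+1}$ in $F_n(y)$, where*
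$$F_0=\frac1{(1-y)^2},\qquad F_1=\frac{1+y^2+y^3}{(1-y)^3},\qquad F_n=\frac{1+4y+8y^2+y^3-y^4}{(1-y)^{m_n}}\quad(n\ge2),$$
*with $m_2=5$, $m_3=8$, and $m_n=3n$ for $n\ge4$.*

Besides the proofs, the improved bound for odd $n$, its sharpness, and the embedding in Theorem B are new. Theorem C is a shorter form of the count in [2]. We do not revisit the lists of principal congruences in [2], or its results on atoms and covers.

**Credit.** Showing that a relation either collapses an ideal or comes from a normal subgroup goes back to Mal'cev [5]. This method was developed for diagram monoids and categories in [3, 4]. Using one pair for each normal subgroup, and one pair for two generators of an ideal, is taken from [2].

We use two standard facts. Every congruence on $(\mathbb N,+)$ is generated by one pair. The nontrivial normal subgroups of $S_q$ form a chain, whose size $\ell_q$ is $1,2,3$ for $q=2,3,4$ and is $2$ for $q\ge5$.

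## 2. Diagrams and relations

Fix $n\ge1$. For $1\le k,l\le n$, a *diagram* $k\to l$ is a set partition of the top vertices $1,\dots,k$ together with the bottom vertices $1',\dots,l'$. A *through block* is a block meeting both rows, and the *rank* is the number of through blocks.

A *morphism* is a symbol $t^i\alpha$ with $\alpha$ a diagram, and its *weight* is $i$. To form $ab$, stack $a$ above $b$, take connected components, and replace each component lying wholly in the middle row by a factor $t$. This gives a category with $\operatorname{End}(n)=\mathcal P_n^\Phi$. The diagrams $q\to q$ of rank $q$ form the group $S_q$, with identity $1_q$. The top–bottom reflection $a\mapsto a^*$ reverses products, so every statement has a dual.

**Colourings.** A colouring of $\{1,\dots,k\}$ using all the colours $1,\dots,q$ defines a diagram $w:q\to k$, in which top vertex $s$ is joined to the bottom vertices of colour $s$. Left multiplication by $w$ creates no floating components. For $q=1$ we denote this diagram by $\varepsilon$.

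Numbering the through blocks of a diagram $\alpha:k\to l$ of rank $q\ge1$ gives a factorisation $\alpha=uv$, where $u:k\to q$ and $v:q\to l$ have rank $q$. Call a colouring of the top vertices *adapted* to $\alpha$ if it is constant on blocks and gives colour $s$ to the $s$th through block. The other blocks may be coloured freely. Every adapted colouring satisfies $wu=1_q$. Dually, $v$ has a right inverse.

Let $p:1\to1$ be the diagram of rank $0$. Then
$$M:=\operatorname{End}(1)=\{t^i,\ t^ip: i\in\mathbb N\}$$
is commutative, and $p^2=tp$. A diagram $\alpha$ of rank $0$ can be written as $upv$ with $u,v$ of rank $1$, and $\varepsilon\alpha\varepsilon^*=p$.

Call $xay$ a *multiple* of $a$. By these factorisations, any two diagrams of the same rank are multiples of each other. Also $p$ and $1_r$, for $r\le q$, are multiples of $1_q$. Hence

> $b$ is a multiple of $a$ if and only if $\operatorname{rank}b\le\operatorname{rank}a$ and $\operatorname{weight}b\ge\operatorname{weight}a$.

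**Relations.** A congruence $\sigma$ on $\operatorname{End}(n)$ extends to a congruence on the category: for $a,b:k\to l$, put $a\sim b$ if $xay\mathrel\sigma xby$ for all $x:n\to k$ and $y:l\to n$.

Fix a left invertible $x:n\to k$ and a right invertible $y:l\to n$. In any extension of $\sigma$, the relation $a\sim b$ is equivalent to $xay\mathrel\sigma xby$. So the extension is unique, and we identify it with $\sigma$. Moreover, **each relation between parallel morphisms amounts to a single pair in $\mathcal P_n^\Phi$**.

The *rank* of a relation is the larger rank of its two sides. A relation *follows from* others if it lies in the congruence they generate.

**Null morphisms.** Given $\sigma$, call $a$ *null* if any two parallel multiples of $a$ are congruent. Multiples of a null morphism are null, and so are morphisms congruent to it. Two parallel null morphisms $a,b$ are congruent, because they have a common multiple $acb$. Thus there are thresholds
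$$z_0\le z_1\le\dots\le z_n\quad\text{in }\mathbb N\cup\{\infty\}$$
such that a morphism of rank $q$ is null exactly when its weight is at least $z_q$. Write $Z(q,i)$ for the statement $z_q\le i$. It is a conjunction of relations of rank at most $q$. By iteration,
$$a\sim t^ka,\quad k>0,\quad z_{\operatorname{rank}a}<\infty\quad\Longrightarrow\quad a\text{ is null}.\tag{1}$$

## 3. Relations of rank at most one

A diagram $u:k\to1$ of rank $1$ is a partition of the top vertices with one marked block. It satisfies $\varepsilon u=1$. Every morphism of rank at most $1$ has the form $ucv$, where $c\in M$ and $u,v^*$ are such diagrams. We have
$$ucv\sim u'c'v'\quad\Longleftrightarrow\quad c\sim c',\quad uc\sim u'c,\quad cv\sim cv'.\tag{2}$$
For the forward direction, multiply by $\varepsilon$, by $\varepsilon^*$, or by both. For the converse, change one factor at a time.

If $n\ge2$, there are three diagrams $2\to1$ of rank $1$:
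$$\lambda=\{\{1,1'\},\{2\}\},\qquad \rho=\{\{1\},\{2,1'\}\},\qquad \mu=\{\{1,2,1'\}\}.$$
They satisfy
$$\lambda^*\lambda=\rho^*\rho=t,\qquad\lambda^*\rho=\rho^*\lambda=p,\qquad\lambda^*\mu=\rho^*\mu=\mu^*\mu=1,\qquad\lambda p=\rho p.$$
When $n=1$, all statements about these three diagrams are to be omitted.

**Lemma 1.** *Let $c\in M$, and let $u,u':k\to1$ be distinct diagrams of rank $1$. If they differ only in the mark, then $uc\sim u'c$ is equivalent to $\lambda c\sim\rho c$. Otherwise it is equivalent to $\lambda c\sim\mu c$. Moreover, $\lambda c\sim\mu c$ implies $\lambda c\sim\rho c$.*

*Proof.* In the first case, let $w$ give colour $1$ to the marked block of $u$ and colour $2$ to everything else. Then $wu=\lambda$ and $wu'=\rho$.

In the second case we may assume that some block of the partition underlying $u$ is not a union of blocks of the partition underlying $u'$. Give this block one colour and its complement the other, numbering the colours so that $wu=\lambda$. Then $wu'=\mu$.

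Conversely, take two blocks $A,B$ of any partition of $\{1,\dots,k\}$. Form $x:k\to2$ by adjoining $1'$ to $A$ and $2'$ to $B$. Then $x\lambda$ marks $A$, $x\rho$ marks $B$, and $x\mu$ merges $A$ with $B$ and marks the union. So $\lambda c\sim\rho c$ lets us move the mark. The relation $\lambda c\sim\mu c$ lets the marked block absorb all the others, giving $uc\sim\varepsilon^*c$ for every $u$. ∎

Call $\lambda c\sim\rho c$, $\lambda c\sim\mu c$ and their duals the *side relations at $c$*. By (2) and Lemma 1, **every relation of rank at most $1$ is equivalent to a relation in $M$ together with some side relations**. The same two results show that the side relations at $c$ which hold in $\sigma$ are together equivalent to one relation
$$E(c):\qquad \lambda c\lambda^*\sim xcy^*,\qquad\text{for suitable }x,y\in\{\lambda,\rho,\mu\}.$$

Left multiplication by $\lambda^*$ and $\rho^*$ gives
$$\lambda c\sim\rho c\ \Longrightarrow\ tc\sim pc,\qquad\qquad \lambda c\sim\mu c\ \Longrightarrow\ tc\sim c\sim pc.\tag{3}$$
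It follows that
$$c\text{ is null}\quad\Longleftrightarrow\quad\lambda c\sim\mu c\ \text{ and }\ c\lambda^*\sim c\mu^*.\tag{4}$$
Indeed, every multiple of $c$ has the form $uc'v$ with $c'\in cM$. The relations on the right give $uc'v\sim ucv\sim\varepsilon^*c\varepsilon$.

Let $h$ be the least $i$ such that $t^i\sim t^jp$ in $M$ for some $j$. Put $h=\infty$ if there is no such $i$.

**Lemma 2.** *Let $i<h$.*

(a) *If $h<\infty$, then $t^i$ is congruent to no other element of $M$.*

(b) *The only side relations that can hold at $t^i$ are $\lambda t^i\sim\rho t^i$ and its dual. Either one forces $i=h-1$ and implies $t^h\sim t^{h-1}p$.*

*Proof.* By definition, $t^i$ is congruent to no $t^jp$. If $t^i\sim t^j$ with $j\ne i$, then $t^i$ is congruent to arbitrarily high powers of $t$. When $h<\infty$, these are congruent to elements of rank $0$. This proves (a). Part (b) is immediate from (3). ∎

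## 4. Relations of rank at least two

**Lemma 3.** *Suppose $a\sim b$, where $a,b$ have weights $i,j$, and $q=\operatorname{rank}a\ge\max(2,\operatorname{rank}b)$.*

(a) *If $\operatorname{rank}b<q$, then $a$ and $b$ are null.*

(b) *If $a$ is not null and $a=t^iuv$ as in Section 2, then $b=t^ju\pi v$ for some $\pi\in S_q$. The relation $a\sim b$ is then equivalent to $t^i1_q\sim t^j\pi$.*

(c) *If $q\ge3$ and $t^i1_q\sim t^i\pi$ with $1\ne\pi\in S_q$, then $z_{q-1}\le i$.*

*Proof.* (a) Multiplying by one-sided inverses, we may assume $a=t^i1_q$. The set
$$T=\{x\in\operatorname{End}(q):t^ix\sim t^i1_q\}$$
is a submonoid closed under conjugation by $S_q$. It contains every $x$ with $xb=b$.

Since $\operatorname{rank}b<q$, after conjugating $b$ we may assume that either its top vertices $1,2$ share a block, or $\{1\}$ is a block. Let $J$ have the block $\{1,2,1',2'\}$, let $K$ have the blocks $\{1\}$ and $\{2,1',2'\}$, and let both agree with $1_q$ elsewhere. Then $Jb=b$ or $Kb=b$. In the second case $t^iJ\sim t^iKJ=t^iK\sim t^i1_q$. So $J\in T$ in both cases.

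The one-block diagram $\varepsilon^*\varepsilon$ is a product of conjugates of $J$, so $t^i1_q\sim t^i\varepsilon^*\varepsilon$. Therefore $ut^i\sim\varepsilon^*t^i$ for every diagram $u:q\to1$ of rank $1$. As $q\ge2$, Lemma 1 gives $\lambda t^i\sim\mu t^i$, and the dual relation follows in the same way. By (4), $t^i\in M$ is null. Hence so are $t^i\varepsilon^*\varepsilon$, $a$ and $b$.

(b) By (a), $b$ has rank $q$. If $w$ is a colouring adapted to $a$, then $wa=t^iv$ is not null. So $wb$ has rank $q$, again by (a).

Suppose two top vertices share a block in $b$ but not in $a$. As $q\ge2$, some adapted $w$ colours them differently. Then two top vertices of $wb$ share a block, a contradiction. By symmetry, $a$ and $b$ induce the same partition of the top row.

Suppose a part of this partition lies in a through block of $a$ but not of $b$. Some adapted $w$ gives it a colour used nowhere else. That colour is then a singleton block of $wb$, again a contradiction.

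Dually, $a$ and $b$ agree on the bottom row. Their diagrams can thus differ only in how the top and bottom halves of the through blocks are matched. This says $b=t^ju\pi v$. The equivalence follows by using one-sided inverses of $u$ and $v$.

(c) Some two-element set $\{x,y\}$ is not preserved by $\pi$. Let $J'$ be the conjugate of $J$ joining $x$ and $y$. The congruent morphisms $t^iJ'$ and $t^iJ'\pi$ have rank $q-1\ge2$ and induce different partitions of the bottom row. By (b), they are null. ∎

## 5. The upper bounds in Theorem A

Fix a congruence $\sigma$. For $q\ge2$, call $t^i1_q\sim t^i\pi$ a *permutation relation*. The sets
$$N_{q,i}=\{\pi\in S_q:t^i1_q\sim t^i\pi\}$$
are normal subgroups that increase with $i$. For $1\ne N\trianglelefteq S_q$, let $s_N$ be the least $i$ with $N\subseteq N_{q,i}$, or $\infty$ if there is none.

Since the normal subgroups form a chain, each $N$ is the normal closure of one element. One relation for each finite $s_N$ therefore implies all permutation relations of rank $q$ in $\sigma$. This uses at most $\ell_q$ relations.

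**Proposition 4.** *For each $q\in\{0,\dots,n\}$, the relations of rank $q$ in $\sigma$ follow from its relations of lower rank, its permutation relations of rank $q$, and one further relation $R_q$ of $\sigma$. If $n\ge2$, $q\ne1$ and $z_q<\infty$, then $R_q$ can be chosen equivalent to $Z(q,z_q)$.*

*Proof.* **Rank $0$.** The relations $t^ip\sim t^jp$ define a congruence on $\mathbb N$, so they follow from one of them. The side relations involving $\rho$ are equalities in rank $0$. So we are done unless a side relation involving $\mu$ holds at some $c$ of rank $0$.

In that case $c\sim tc$ by (3). Choose $c_0\in M$ of rank $0$ and least weight with $c_0\sim tc_0$. This relation generates the above congruence on $\mathbb N$, and every such $c$ is congruent to $c_0$. Hence $E(c_0)$ includes a side relation involving $\mu$. It therefore implies $c_0\sim tc_0$, and with it all relations of rank $0$ in $\sigma$. If $n\ge2$ and $z_0<\infty$, we are in this case, with $c_0=t^{z_0}p$ by (1). Then $E(c_0)$ is equivalent to $Z(0,z_0)$ by (4).

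**Rank $1$.** If $h=\infty$, Lemma 2(b) leaves only the relations $t^i\sim t^j$, and these follow from one of them.

Suppose $h<\infty$. If $h\geq1$ and a side relation holds at $t^{h-1}$, take $R_1=E(t^{h-1})$. Otherwise take any relation $t^h\sim t^jp$ of $\sigma$. In either case $R_1$ rewrites every $t^i$ with $i\ge h$ as an element of rank $0$. By Lemma 2, the only nontrivial relations in $M$ or side relations not reduced to rank $0$ in this way are the side relations at $t^{h-1}$. These follow from $R_1$.

**Rank $q\ge2$, with $z_q<\infty$.** A relation $t^i1_q\sim t^j\pi$ with $i\ne j$ can be put in the form
$$t^i1_q\sim t^{i+k}\pi,\qquad k>0,\tag{5}$$
by multiplying by $\pi^{-1}$ and renaming if necessary. Iteration gives $t^i1_q\sim t^{i+L}1_q$ for arbitrarily large $L$, so both sides are null by (1).

By Lemma 3(b), every relation of rank $q$ in $\sigma$ is thus either equivalent to a permutation relation or has null sides. Relations of the second kind follow from $Z(q,z_q)$ and relations of lower rank. By Lemma 3(a), $Z(q,z_q)$ is equivalent to the single relation $t^{z_q}1_q\sim t^{z_q}\varepsilon^*\varepsilon$.

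**Rank $q\ge2$, with $z_q=\infty$.** By Lemma 3(b), we need only account for the relations (5). If $\sigma$ has any, let $R_q$ be one with $i$ least and, subject to this, with $k$ least.

Take another, $t^{i'}1_q\sim t^{i'+k'}\pi'$, so that $i'\ge i$. For suitable large $L$,
$$t^i1_q\sim t^{i+L}1_q\sim t^{i+L+k'}\pi'\sim t^{i+k'}\pi'.$$
So it suffices to treat the case $i'=i$. While $k'\ge k$, the relation $R_q$ rewrites $t^{i+k'}\pi'$ as $t^{i+k'-k}\pi^{-1}\pi'$. By minimality of $k$, this process ends with $k'=0$, that is, at a permutation relation. ∎

**Counting the generators.** For $n=1$, the two relations $R_0,R_1$ generate $\sigma$.

For $n\ge2$, let $r$ be the largest integer in $[2,n]$ such that $r=2$ or $z_{r-1}<\infty$. By Lemma 3(c), there are no nontrivial permutation relations of rank greater than $r$. So $\sigma$ is generated by $R_0,\dots,R_n$ together with at most $\ell_2+\dots+\ell_r\le2(r-1)$ permutation relations.

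By Lemma 3(a), if $q\ge2$ and $q>q'$, then $Z(q,i)$ and $Z(q',i')$ are together equivalent to one relation: equate a morphism of rank $q$ and weight $i$ with one of rank $q'$ and weight $i'$. When $r\ge3$, we may therefore combine the $r-1$ relations $R_0,R_2,\dots,R_{r-1}$ two at a time. For every $r\ge2$, the number of generators is at most
$$n+1+2(r-1)-\left\lfloor\frac{r-1}2\right\rfloor\ \le\ n+1+\left\lceil\frac{3(n-1)}2\right\rceil=\left\lfloor\frac{5n}2\right\rfloor.$$

**Rees congruences.** Let $n\ge2$. The Rees congruence of a nonempty ideal is generated by statements $Z(0,i_0),\dots,Z(m,i_m)$ with $m\le n$, where $i_q$ is the least weight of an element of rank $q$ in the ideal. Each statement is equivalent to one relation. By (2) and (4), the first two combine into $\lambda t^{i_0}p\lambda^*\sim\mu t^{i_1}\mu^*$. The others combine in pairs as above. So $\lceil(n+1)/2\rceil$ pairs suffice.

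This proves both upper bounds in Theorem A. ∎

*Remark.* The arXiv version of [2] states the Rees bound for $n=1$ as well, but that case must be excluded. Both $t$ and $p$ are irreducible in $M$, so a single pair generating the Rees congruence of $M\setminus\{1\}$ would have to consist of $t$ and $p$. The homomorphism $M\to(\mathbb N,+)$ with $t,p\mapsto1$ shows that this pair does not imply $t\sim t^2$.

## 6. Proof of Theorem B

Meets and joins of congruences on a category are computed separately on each set of parallel morphisms. So restriction $\sigma\mapsto\theta=\sigma|_M$ is a lattice homomorphism. It is onto, because every congruence $\theta$ on $M$ is the restriction of the congruence $\theta^+$ given by
$$a\mathrel{\theta^+}b\quad\Longleftrightarrow\quad xay\mathrel\theta xby\ \text{ for all }x:1\to k,\ y:l\to1\qquad(a,b:k\to l).$$

**The infinite monoid.** Let $C_2=\{1,g\}$ be the group of order two, and let $\{1,0\}$ be the two-element multiplicative monoid. Then $M$ maps onto $C_2\times\{1,0\}$ by $t\mapsto(g,1)$ and $p\mapsto(g,0)$. On this quotient, the kernels of the two projections and the Rees congruence of $C_2\times\{0\}$ generate a pentagon. So neither $\operatorname{Cong}(M)$ nor $\operatorname{Cong}(\mathcal P_n^\Phi)$ is modular.

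**Reduction to $n=1$.** Put $D=d+1$. Identify $\operatorname{Cong}(\mathcal P_{n,d}^\Phi)$ with the lattice $\mathcal L$ of congruences satisfying $z_n\le D$. Let $M_d=\mathcal P_{1,d}^\Phi$. The construction above shows that restriction maps $\mathcal L$ onto $\operatorname{Cong}(M_d)$.

Suppose $n\ge2$ and $\sigma\in\mathcal L$. Let $e$ be the least $i$ with $\lambda t^i\sim\rho t^i$, and define $e^*$ dually. Both are at most $h$, since $\lambda p=\rho p$.

By (1) and (3), a side relation at $c$ involving $\mu$ holds exactly when $c$ is null, that is, when $c\mathrel\theta0$. As in Proposition 4, a relation of rank at least $2$ with non-null sides is equivalent to a permutation relation. Hence $\sigma$ is determined by
$$\theta,\qquad e,\quad e^*,\qquad z_q,\quad s_N\qquad(2\le q\le n,\ 1\ne N\trianglelefteq S_q).\tag{6}$$

Each numerical threshold in (6) clearly takes meets to maxima. It also takes joins to minima, for the following reasons.

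- By (2) and Lemma 2, $i<e$ exactly when the class of $\lambda t^i$ is a singleton. A singleton class of two congruences is a singleton class of their join. The argument for $e^*$ is dual.
- We have $i<z_q$ exactly when $t^iS_q$ is a union of classes. This property also passes to joins. These classes are the cosets of $N_{q,i}$. For a join they are the cosets of the larger of the two normal subgroups. Since $s_N\le z_q$, this handles both $z_q$ and $s_N$.

So (6) embeds $\mathcal L$ in the product of $\operatorname{Cong}(M_d)$ and finitely many finite chains. Finite chains embed in subspace lattices, and direct sums handle products. It remains to embed $\operatorname{Cong}(M_d)$.

**The case $n=1$.** Let $V$ be the $\mathbb F_2$-space with basis $M_d\setminus\{0\}$, and identify $0\in M_d$ with the zero vector. Put
$$V_\theta=\operatorname{span}\{a+b:a\mathrel\theta b\}.$$
A vector lies in $V_\theta$ exactly when it has an even number of terms in each $\theta$-class other than the class of $0$. So $a\mathrel\theta b$ exactly when $a+b\in V_\theta$. Clearly $V_{\theta\vee\varphi}=V_\theta+V_\varphi$.

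For nonzero $f\in V_\theta$, let $a$ be its term $t^i$ of least weight and $b$ its term $t^jp$ of least weight. Use $0$ if there is no such term. We claim that $a\mathrel\theta b$.

This is clear if both are null. Suppose $a$ is not null; the other case is symmetric. Then $a$ is congruent to another term of $f$, which by (1) must have the form $t^kb$. So $b$ is not null, and likewise $b\mathrel\theta t^la$ for some $l\ge0$. Now $a\mathrel\theta t^{k+l}a$ forces $k=0$, proving the claim.

If $0\neq f\in V_\theta\cap V_\varphi$, the claim gives $a+b\in V_{\theta\cap\varphi}$. The vector $f+a+b$ has fewer terms than $f$. By induction, $V_\theta\cap V_\varphi=V_{\theta\cap\varphi}$. Thus $\theta\mapsto V_\theta$ is a lattice embedding.

**Distributivity.** The congruences of $M_0=\{1,p,0\}$ form a three-element chain, so $\mathcal L$ is distributive for $d=0$.

For $d\ge1$, multiplication by $t$ or $p$ sends each of the sets $\{t^d\}$, $\{t^{d-1}p\}$ and $\{t^dp,0\}$ into the last one. So every way of grouping these three sets into classes gives a congruence, with all other classes singletons. These five congruences form a diamond. Thus $\mathcal L$ has a non-distributive image. ∎

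## 7. Proof of Theorem C

For $n=0$ the monoid is $\{1,t,\dots,t^d,0\}$. Its congruences are its $d+2$ Rees congruences, which gives $F_0$. For $n\geq1$ we find the possible values of (6).

**The possibilities for $\theta$.** By (1), a non-null class of $M_d$ contains at most one $t^i$ and at most one $t^jp$. Put $k=z_1-h$. Multiplying a relation $t^h\sim t^jp$ by powers of $t$ shows that the non-null classes with two elements are
$$\{t^{z_1-s},\ t^{z_0-s}p\},\qquad1\le s\le k.$$
Any triple $0\le k\le z_0\le z_1\le D$ defines in this way an equivalence compatible with $t$. It is compatible with $p$ exactly when $t^{z_1-s}p\sim t^{z_0-s+1}p$ for $1\le s\le k$. For $s=1$ this says $z_1>z_0$. For $s\ge2$ it says $z_1=z_0+1$. Writing $z=z_1$, we get four types:

| Type | Conditions |
|---|---|
| I | $z_0=z$, $k=0$ |
| II | $z_0=z-1$, $0\le k\le z-1$ |
| III | $0\le z_0\le z-2$, $k=0$ |
| IV | $1\le z_0\le z-2$, $k=1$ |

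Summing $y^D$ over these choices and all $D\ge z$ gives
$$\frac1{1-y}\left(\frac1{1-y}+\frac{y+y^2+y^3}{(1-y)^2}\right)=F_1(y).$$
Note that $h\ge1$ and $t^h\sim t^{h-1}p$ hold together precisely in types II and III.

**Proposition 5.** *For $n\ge2$, the data (6) come from a congruence in $\mathcal L$ if and only if:*

(i) *$e,e^*\in\{h-1,h\}$ in types II and III, and $e=e^*=h$ in types I and IV;*

(ii) *$\max(e,e^*)\le s_{S_2}$, and*
$$\max(z_1,s_{S_2})\le z_2\le s_{A_3}\le s_{S_3}\le z_3\le\dots\le z_n\le D.$$

*Here, for $3\le q\le n$, the $\ell_q$ thresholds $s_N$ with $N\trianglelefteq S_q$ stand between $z_{q-1}$ and $z_q$, in increasing order of $N$.*

*Proof.* Condition (i) is necessary by Lemma 2. The transposition $\tau\in S_2$ satisfies $\tau\lambda=\rho$, which with its dual gives $\max(e,e^*)\le s_{S_2}$. The rest of (ii) follows from the definitions and Lemma 3(c).

Conversely, take such data. Let $I$ be the ideal of morphisms $a$ of weight at least $z_{\operatorname{rank}a}$. Let $\sigma\in\mathcal L$ be generated by:

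- the pairs in $\theta$ and all parallel pairs in $I$;
- the relations $\lambda t^e\sim\rho t^e$ and $t^{e^*}\lambda^*\sim t^{e^*}\rho^*$;
- the relations $t^{s_N}1_q\sim t^{s_N}\pi$, for each $N$ and each $\pi\in N$.

We must check that $\sigma|_M$ is no larger than $\theta$, and that no threshold is smaller than prescribed.

First, all the generators hold in $\theta^+$, so $\sigma|_M=\theta$. For pairs in $I$ and permutation relations with $q\ge3$, all multiples in $M$ lie in the zero class of $\theta$. For the relation $\lambda t^e\sim\rho t^e$, the case $e=h$ follows from $\theta$. If $e=h-1$, use $t^{e+1}\mathrel\theta t^ep$ and the fact that, for $x:1\to2$, the elements $x\lambda,x\rho$ are either equal or are $ct,cp$ in some order, with $c\in M$. The dual argument handles $e^*$. The relation for $S_2$ then holds in $\theta^+$ because $s_{S_2}\ge e$, and $\tau$ interchanges $\lambda c,\rho c$ and fixes $\mu c$.

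Next, a generating relation can rewrite a morphism only if that morphism is a multiple of one of its sides. For $q\ge2$ and $i<z_q$, condition (ii) shows that the only generators applicable to $t^iS_q$ are those for $N\trianglelefteq S_q$ with $s_N\le i$. They preserve the cosets of the largest such $N$, or of the trivial group if there is none. So $z_q$ and all $s_N$ have the prescribed values.

Finally, by Lemma 2 the threshold $e$ could drop only from $h$ to $h-1$. If the prescribed value is $h$, the only nontrivial generator that could apply to $\lambda t^{h-1}$ is $t^{h-1}\lambda^*\sim t^{h-1}\rho^*$. But an equation $\lambda=x\lambda^*y$ or $\lambda=x\rho^*y$ forces $y=\mu$, by rank and weight. Since $\lambda^*\mu=\rho^*\mu$, the rewriting changes nothing. So $e$ has the prescribed value, and dually so does $e^*$. ∎

**The count.** Given $(\theta,e,e^*)$, put $g=z-\max(e,e^*)$. Summing over $s=s_{S_2}$ gives
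$$\sum_{s\ge\max(e,e^*)}y^{\max(z,s)}=y^z\left(g+\frac1{1-y}\right).\tag{7}$$
We sum (7) over all triples $(\theta,e,e^*)$ of each type. In types II and III, the four choices of $(e,e^*)$ give $g=k,k,k,k+1$.

| Type | Triples with given $z$ | Sum of their $g$ | $(1-y)^3\times$ total of (7) |
|---|---|---|---|
| I, $z\ge0$ | $1$ | $0$ | $1-y$ |
| II, $z\ge1$ | $4z$ | $2z^2-z$ | $5y+3y^2$ |
| III, $z\ge2$ | $4(z-1)$ | $z-1$ | $5y^2-y^3$ |
| IV, $z\ge3$ | $z-2$ | $z-2$ | $2y^3-y^4$ |

The last column adds up to $1+4y+8y^2+y^3-y^4$. The displayed chain in (ii) has $2+\sum_{q=3}^n(\ell_q+1)$ successive differences. Each is an arbitrary element of $\mathbb N$ and contributes a factor $1/(1-y)$. The exponent of $1-y$ in the denominator is therefore
$$5+\sum_{q=3}^n(\ell_q+1)=m_n.$$
This proves Theorem C. ∎

Explicitly, with $(c_0,\dots,c_4)=(1,4,8,1,-1)$ and $n\ge2$,
$$|\operatorname{Cong}(\mathcal P_{n,d}^\Phi)|=\sum_{j=0}^4c_j\binom{m_n+d-j}{m_n-1}.$$
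This is a polynomial in $d$ with leading term $13d^{m_n-1}/(m_n-1)!$. For fixed $d$ it is a polynomial in $n\ge4$ with leading term $(3n)^{d+1}/(d+1)!$. The two-variable generating function is $\sum_nx^n(F_n(y)-1)/y$. It is rational because $F_{n+1}=F_n/(1-y)^3$ for $n\ge4$.

For $d=0,1,2$ the formula gives $9,43,136$ when $n=2$, and $16,134,773$ when $n=4$, in agreement with the table in [2].

## 8. Sharpness in Theorem A

Let $n\ge4$, so that $\ell_2+\dots+\ell_n=2n-2$. For large $D$, Proposition 5 gives a congruence $\sigma'$ with $(z_0,z_1,k)=(1,2,1)$, with $e=e^*=1$, and with
$$3=s_{S_2}<z_2<s_{A_3}<\dots<z_n<D.$$
Its non-null relations of rank at most $1$ all follow from $t\sim p$.

Let $\sigma$ be the intersection of $\sigma'$ with the congruence on $\mathcal P_n^\Phi$ whose two classes are the elements of rank $n$ and the elements of smaller rank. Below, "null" refers to $\sigma'$.

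Each change of data in the following table is allowed by Proposition 5. The resulting congruence omits some pair of $\sigma$. By Sections 3 and 4, all the pairs of $\sigma$ that it omits are of the stated kind.

| Change | Omitted pairs |
|---|---|
| Increase one $s_N$ by $1$, where $N\trianglelefteq S_q$ | non-null, of rank $q$ and weight $s_N$ |
| Take $(z_0,z_1,k)=(1,2,0)$ and $e=e^*=2$ | non-null, of rank at most $1$ |
| Increase $z_n$ by $1$ | null, with both entries of rank $n$ |
| Increase one $z_q$ by $1$, where $2\le q<n$ | null, with an entry of rank $q$ |
| Take $(z_0,z_1,k)=(2,3,2)$ | null, with an entry of rank at most $1$ |

For each change, a generating set of $\sigma$ must contain an omitted pair. The first three rows require $(2n-2)+1+1=2n$ distinct pairs. The last two rows impose $n-1$ further requirements. None of those $2n$ pairs meets any of them, and any one pair meets at most two. So $\sigma$ needs at least
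$$2n+\left\lceil\frac{n-1}2\right\rceil=\left\lfloor\frac{5n}2\right\rfloor$$
generating pairs. ∎
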